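\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\it Remark}
\newtheorem{example}{\it Example}
\newtheorem{definition}{\sc Definition}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Quantum integrability and Fock modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a theorem of Garay and van Straten, a polynomial integrable system can be quantised when its obstruction module is torsion free. We give a short algebraic proof, in which a primitive of each obstruction cocycle appears as the remainder of a division of power series.
\end{abstract}
\maketitle

\section*{Introduction}
Let $f=(f_1,\dots,f_n):\CM^{2n}\to\CM^n$ be a polynomial integrable system. To {\em quantise} it is to add to the $f_i$ corrections of higher order in $\hbar$ which turn them into commuting $\hbar$-differential operators. Garay and van Straten \cite{GvS} attached to each step of this process an {\em anomaly class} in a $\CM[t_1,\dots,t_n]$-module $H^2(f)$. Their main theorem says that $f$ can be quantised if this module is torsion free.

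The difficulty lies in showing that the anomalies are torsion elements. In \cite{GvS} (we follow the arXiv version), they are first transferred to the cohomology of the smooth fibres by Grothendieck's comparison theorem. The argument then uses Darboux--Weinstein and Arnold--Liouville theorems on formal Stein manifolds, an equivalence theorem for star products, and a normal form for partial quantisations.

The proof given here needs none of these steps. We let the approximately commuting operators act on a module of power series, divide $n$ explicit series by them, and read off a primitive of the anomaly from the remainders. The only results quoted are generic smoothness and the Nullstellensatz.

Our tools have well-known sources. The obstruction theory recalled in Subsection \ref{SS::anomaly} is that of \cite{GvS}; a Hochschild interpretation was given by Sharygin and Talalaev \cite{ST}. The grading and the connection of Section \ref{S::Fock} are those of Fedosov \cite{Fedosov}, for flat space written in a moving frame. Fock modules with a flat connection along a lagrangian submanifold were used by Nest and Tsygan \cite{NT} and by Baranovsky, Ginzburg, Kaledin and Pecharich \cite{BGKP} to quantise modules. Our last computation is a version, with curvature, of the WKB computation in the last lemma of \cite[Section 2]{BGKP}. For smooth lagrangian fibre bundles, the quantisation problem was treated with Fedosov's method by Reshetikhin and Yakimov \cite{RY}. What seems to be new is the formula for the primitive (Proposition \ref{P::primitive}) and the resulting proof of the theorem.

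\section{The quantisation criterion}
\subsection{The normal product}
Put $R=\CM[q,p]$ and write $z_1,\dots,z_{2n}$ for the variables $q_1,\dots,q_n,p_1,\dots,p_n$. The Poisson bracket is
$$\{a,b\}=\sum_{i=1}^n \partial_{p_i}a\,\partial_{q_i}b-\partial_{q_i}a\,\partial_{p_i}b,$$
and $\omega$ denotes the constant invertible matrix $\omega_{ab}=\{z_a,z_b\}$.

Let $Q=R[[\hbar]]$ carry the normal product. Thus $Q$ is the $\hbar$-adic completion of the $\CM[\hbar]$-algebra with generators $z_a$ and relations
\begin{equation}\label{E::Heisenberg}
[z_a,z_b]=\hbar\,\omega_{ab},
\end{equation}
a monomial of $R$ being identified with the product of its letters, the $q$'s standing to the left of the $p$'s. If $\sigma:Q\to R$ is the reduction modulo $\hbar$, then $[F,G]\equiv\hbar\{\sigma(F),\sigma(G)\}$ modulo $\hbar^2$.

\subsection{Statement of the theorem}
\begin{definition}
An {\em integrable system} is an $n$-tuple $f=(f_1,\dots,f_n)$ in $R$ such that $\{f_i,f_j\}=0$ for all $i,j$, and such that $R$ is flat over $\CM[t]=\CM[t_1,\dots,t_n]$, where $t_i$ acts as $f_i$.
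\end{definition}
The hamiltonian derivations $X_j=\{f_j,-\}$ commute with one another and annihilate the $f_i$. They define a complex of $\CM[t]$-modules
$$C^\cdot_f=R\otimes\textstyle\bigwedge^\cdot\CM^n,\qquad \delta(a\otimes v)=\displaystyle\sum_j X_j(a)\otimes v\wedge e_j,$$
with cohomology $H^\cdot(f)$. In degree one,
\begin{equation}\label{E::delta}
\delta\Big(\sum_i m_ie_i\Big)=-\sum_{i<j}\big(X_i(m_j)-X_j(m_i)\big)\,e_i\wedge e_j .
\end{equation}

\begin{theorem}[Garay--van Straten]\label{T::main}
Let $f$ be an integrable system for which $H^2(f)$ is a torsion free $\CM[t]$-module. Then $Q$ contains pairwise commuting elements $F_1,\dots,F_n$ with $\sigma(F_i)=f_i$.
\end{theorem}

Flatness will serve only to ensure that the $f_i$ are algebraically independent. The proof therefore applies whenever the $f_i$ Poisson commute and $df_1\wedge\dots\wedge df_n\neq0$.

\subsection{Anomaly classes}\label{SS::anomaly}
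\begin{definition}
For $l\geq0$, an {\em $l$-lifting} of $f$ is an $n$-tuple $F$ in $Q$ such that $\sigma(F_i)=f_i$ and
$$[F_i,F_j]=\hbar^{l+2}C_{ij},\qquad C_{ij}\in Q.$$
Its {\em anomaly} is the cochain $\chi=\sum_{i<j}\chi_{ij}\,e_i\wedge e_j$, where $\chi_{ij}=\sigma(C_{ij})$.
\end{definition}
The coefficient of $\hbar^{l+3}$ in the Jacobi identity for $F_i,F_j,F_k$ gives
$$X_i(\chi_{jk})+X_j(\chi_{ki})+X_k(\chi_{ij})=0,$$
so $\chi$ defines a class $[\chi]\in H^2(f)$. We shall deduce Theorem \ref{T::main} from the following statement, which makes no assumption on $H^2(f)$.

\begin{theorem}\label{T::torsion}
Let $g\in\CM[t]$ be a non-zero polynomial which vanishes on the critical values of the integrable system $f$. The anomaly class of any $l$-lifting of $f$ is annihilated by a power of $g$.
\end{theorem}

Such a $g$ always exists. Indeed, by generic smoothness, a morphism of non-singular complex varieties is smooth over a non-empty Zariski open subset of its target \cite[Corollary III.10.7]{Hartshorne}. We fix $g$ and put
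$$B=R[1/g(f)]\supset R.$$
The $X_j$ extend to commuting derivations of $B$.

\section{The Fock module of an integrable system}\label{S::Fock}
\subsection{A symplectic frame}
The module $\Omega=\bigoplus_aB\,dz_a$ carries the $B$-bilinear symplectic form $\langle dz_a,dz_b\rangle=\omega_{ab}$. It satisfies $\langle da,db\rangle=\{a,b\}$, and in particular $\langle df_i,df_j\rangle=0$.

\begin{lemma}\label{L::frame}
There is a basis $df_1,\dots,df_n,\theta_1,\dots,\theta_n$ of $\Omega$ such that $\langle\theta_i,df_j\rangle=\delta_{ij}$ and $\langle\theta_i,\theta_j\rangle=0$.
\end{lemma}
\begin{proof}
The polynomial $g(f)$ vanishes on the common zeros of the $n\times n$ minors of the jacobian matrix of $f$. By the Nullstellensatz, these minors generate the unit ideal of $B$. By Cramer's rule, the jacobian matrix then has a right inverse over $B$. As $\omega$ is invertible, this gives elements $\theta_i$ with $\langle\theta_i,df_j\rangle=\delta_{ij}$. Replacing each $\theta_i$ by $\theta_i+\frac12\sum_k\langle\theta_i,\theta_k\rangle\,df_k$, we also get $\langle\theta_i,\theta_j\rangle=0$. The $2n$ elements obtained have an invertible Gram matrix, so they form a basis.
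\end{proof}

\subsection{The action of $Q$}
The {\em Fock module} is the space of formal power series
$$M=B[[u_1,\dots,u_n,\hbar]],\qquad \deg u_i=1,\quad\deg\hbar=2,\quad \deg B=0.$$
We write $\one$ for the constant series $1$, and $M_d$ for the set of series whose terms all have degree at least $d$. An operator on $M$ has {\em weight $\geq d$} if it sends $M_e$ into $M_{e+d}$ for every $e$. All operators below commute with $\hbar$ and have weight $\geq0$, hence are continuous for this filtration. The variables $u_i$ and the elements of $B[[\hbar]]$ are also regarded as multiplication operators.

Let $V$ be the free $B$-module of operators with basis $u_i$, $\hbar\partial_{u_i}$. By Lemma \ref{L::frame}, the $B$-linear isomorphism
$$\Omega\to V,\qquad df_i\mapsto u_i,\quad\theta_i\mapsto\hbar\partial_{u_i}$$
takes the form $\hbar\langle-,-\rangle$ to the commutator. The images $y_a$ of the $dz_a$ therefore form a basis of $V$ satisfying
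\begin{equation}\label{E::y}
[y_a,y_b]=\hbar\,\omega_{ab},\qquad u_j=\sum_a(\partial_{z_a}f_j)\,y_a,\qquad[u_j,y_a]=\hbar X_j(z_a).
\end{equation}
The $y_a$ commute with $B$, so the operators $\hat z_a=z_a+y_a$ satisfy the relations (\ref{E::Heisenberg}). Since $M$ is complete, they define a representation $F\mapsto\hat F$ of $Q$ by $B[[\hbar]]$-linear operators on $M$. Expanding monomials, we find
\begin{equation}\label{E::Taylor}
\hat F=\sigma(F)+\sum_a\big(\partial_{z_a}\sigma(F)\big)\,y_a+(\text{an operator of weight}\geq2).
\end{equation}
One may think of $\hat F$ as the Taylor expansion of $F$ around a variable point. The next step expresses that $F$ itself does not change when this point moves along a fibre of $f$.

\subsection{The flat connection}
\begin{proposition}\label{P::connection}
There are operators $\nabla_1,\dots,\nabla_n$ on $M$ such that
\begin{enumerate}
\item[(a)] $\nabla_j+u_j$ has weight $\geq2$, and $[\nabla_j,b]=\hbar X_j(b)$ for $b\in B[[\hbar]]$;
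\item[(b)] $[\nabla_j,\hat F]=0$ for all $F\in Q$;
\item[(c)] $[\nabla_i,\nabla_j]=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be the $B$-span of the operators $ww'+w'w$ with $w,w'\in V$. Its elements are the operators $K=\frac12\sum k_{ab}\,y_ay_b$, where $k$ is a symmetric matrix over $B$, and
$$[K,y_c]=\hbar\sum_a(k\omega)_{ac}\,y_a.$$
A matrix $A=k\omega$ satisfies $A^T\omega+\omega A=0$ exactly when $k$ is symmetric. We thus recover the familiar fact that $K\mapsto\hbar^{-1}[K,-]$ is a bijection from $S$ onto the symplectic Lie algebra $\mathfrak{sp}(V)$. By the Leibniz rule, $[S,S]\subset\hbar S$.

Let $X_j$ act on $M$ through the coefficients of the series. It commutes with $u_i$ and $\hbar\partial_{u_i}$, so $[X_j,V]\subset V$ and $[X_j,S]\subset S$. Since $\omega$ is constant, the first relation in (\ref{E::y}) gives
$$[[X_j,y_a],y_b]+[y_a,[X_j,y_b]]=0.$$
In other words, the $B$-linear map $y_a\mapsto[X_j,y_a]$ belongs to $\mathfrak{sp}(V)$. Hence there is a $K_j\in S$ such that $\hbar X_j+K_j$ commutes with every $y_a$. We put
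$$\nabla_j=\hbar X_j+K_j-u_j.$$
Property (a) is clear. Property (b) need only be checked on the generators, for which (\ref{E::y}) gives
$$[\nabla_j,z_a+y_a]=\hbar X_j(z_a)-[u_j,y_a]=0.$$
Finally, $X_i,X_j,u_i,u_j$ all commute, so that
$$[\nabla_i,\nabla_j]=\hbar[X_i,K_j]-\hbar[X_j,K_i]+[K_i,K_j]-[K_i,u_j]+[K_j,u_i].$$
This operator has the form $\hbar(K+w)$ with $K\in S$ and $w\in V$. It commutes with $B$ and, by (b), with $z_a+y_a$, hence with $y_a$. As $[K,y_a]\in\hbar V$ and $[w,y_a]\in\hbar B$, these two commutators vanish separately for every $a$. Therefore $K=0$ and $w=0$, which proves (c).
\end{proof}

\begin{example}
For $n=1$ and $f=pq$, we may choose $g=t$ and $\theta=-dq/q$. The images of $dq$ and $dp$ in $V$ are $y_1=-q\hbar\partial_u$ and $y_2=u/q+p\hbar\partial_u$, and
$$\nabla=\hbar(q\partial_q-p\partial_p)-\tfrac12(y_1y_2+y_2y_1)-u.$$
\end{example}

\section{Exactness of the anomalies}
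\subsection{Division by a lifting}
Fix an $l$-lifting $F$ of $f$, and consider the $B[[\hbar]]$-linear operators
$$\Phi_i=\hat F_i-f_i,\qquad[\Phi_i,\Phi_j]=\hbar^{l+2}\hat C_{ij}.$$
By (\ref{E::y}) and (\ref{E::Taylor}), $\Phi_i-u_i$ has weight $\geq2$. Writing $\Phi^\mu=\Phi_1^{\mu_1}\cdots\Phi_n^{\mu_n}$, we get
$$\hbar^r\Phi^\mu\one=\hbar^ru^\mu+(\text{terms of higher degree}).$$
By induction on the degree, each $s\in M$ therefore has a unique expansion
\begin{equation}\label{E::expansion}
s=\sum_{r,\mu}b_{r,\mu}\,\hbar^r\Phi^\mu\one,\qquad b_{r,\mu}\in B,
\end{equation}
and for $s\in M_d$ only terms with $2r+|\mu|\geq d$ occur. We call
$$\pi(s)=\sum_rb_{r,0}\,\hbar^r$$
the {\em remainder} of $s$. The map $\pi:M\to B[[\hbar]]$ is continuous and $B[[\hbar]]$-linear, and $\pi(\one)=1$.

If the $\Phi_k$ commuted, $\pi$ would vanish on their images. The following estimate is a sufficient substitute.

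\begin{lemma}\label{L::division}
Modulo $\hbar^{l+3}$, the map $\pi$ vanishes on $\hbar^{l+2}M_1$ and on each $\Phi_kM_2$.
\end{lemma}
\begin{proof}
For $s\in M_1$ we have $b_{0,0}=0$, which gives the first assertion. For the second, it suffices to consider $\Phi_k\hbar^r\Phi^\mu\one$ with $2r+|\mu|\geq2$. Move $\Phi_k$ to its place in the ordered monomial. The result is $\hbar^r\Phi^{\mu+e_k}\one$, whose remainder is zero, plus finitely many terms
$$\hbar^r\Phi^{\mu'}[\Phi_k,\Phi_i]\Phi^{\mu''}\one,\qquad|\mu'|+|\mu''|=|\mu|-1.$$
These belong to $\hbar^{l+2}M_{2r+|\mu|-1}\subset\hbar^{l+2}M_1$.
\end{proof}

\subsection{A primitive of the anomaly}
Put
$$\Psi_j=\Phi_j+\nabla_j,\qquad\alpha_j=\pi(\Psi_j\one)\in B[[\hbar]].$$

\begin{proposition}\label{P::primitive}
We have $X_i(\alpha_j)-X_j(\alpha_i)\equiv\hbar^{l+1}\chi_{ij}$ modulo $\hbar^{l+2}$.
\end{proposition}
\begin{proof}
The terms $u_j$ and $-u_j$ cancel in $\Psi_j$, which thus has weight $\geq2$. By Proposition \ref{P::connection}, the $\nabla_j$ commute with one another, with $\hat F_i$ and with $f_i$. Consequently
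\begin{equation}\label{E::commutators}
[\Psi_i,\Psi_j]=[\Psi_i,\Phi_j]=\hbar^{l+2}\hat C_{ij}.
\end{equation}
Expand $\Psi_j\one\in M_2$ as in (\ref{E::expansion}), and group the terms with $\mu\neq0$ according to the leftmost factor of $\Phi^\mu$:
$$\Psi_j\one=\alpha_j\one+\sum_k\Phi_k\beta_{jk},\qquad\beta_{jk}\in M_1.$$
Applying $\Psi_i$, and using (\ref{E::commutators}) together with $[\Psi_i,\alpha_j]=\hbar X_i(\alpha_j)$, we obtain
$$\Psi_i\Psi_j\one=\hbar X_i(\alpha_j)\one+\alpha_j\Psi_i\one+\sum_k\Phi_k\Psi_i\beta_{jk}+\hbar^{l+2}\sum_k\hat C_{ik}\beta_{jk}.$$
Here $\Psi_i\beta_{jk}\in M_2$ and $\hat C_{ik}\beta_{jk}\in M_1$. Lemma \ref{L::division} thus applies to both sums, and
$$\pi(\Psi_i\Psi_j\one)\equiv\hbar X_i(\alpha_j)+\alpha_i\alpha_j\pmod{\hbar^{l+3}}.$$
Exchange $i$ and $j$ and subtract. By (\ref{E::commutators}),
$$\hbar\big(X_i(\alpha_j)-X_j(\alpha_i)\big)\equiv\hbar^{l+2}\pi(\hat C_{ij}\one)\equiv\hbar^{l+2}\chi_{ij}\pmod{\hbar^{l+3}},$$
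where the last congruence holds because $\hat C_{ij}\one\in\chi_{ij}\one+M_1$ by (\ref{E::Taylor}). Dividing by $\hbar$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T::torsion}]
Let $a_j\in B$ be the coefficient of $\hbar^{l+1}$ in $\alpha_j$, so that $\chi_{ij}=X_i(a_j)-X_j(a_i)$. For $N$ large, the elements $m_j=-g(f)^Na_j$ lie in $R$. As the $X_i$ annihilate $g(f)$, formula (\ref{E::delta}) gives $g(f)^N\chi=\delta(\sum_jm_je_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{T::main}}
The tuple $f$ is a $0$-lifting of itself. Let $F$ be an $l$-lifting with anomaly $\chi$. By Theorem \ref{T::torsion} the class $[\chi]$ is torsion, so by hypothesis it is zero. Write $\chi=\delta(\sum_im_ie_i)$ with $m_i\in R$. Then, by (\ref{E::delta}),
$$[F_i+\hbar^{l+1}m_i,F_j+\hbar^{l+1}m_j]\equiv\hbar^{l+2}\big(\chi_{ij}+X_i(m_j)-X_j(m_i)\big)=0$$
modulo $\hbar^{l+3}$. Thus $F+\hbar^{l+1}m$ is an $(l+1)$-lifting. The successive liftings converge $\hbar$-adically, and their limit consists of commuting elements of $Q$ with symbols $f_1,\dots,f_n$. \qed

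\end{document}
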